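# Optimal Space for Capacitated Clustering in Dynamic Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esfandiari, Mirrokni and Zhong gave a one-pass algorithm for capacitated Euclidean $(k,z)$-clustering under insertions and deletions. It uses $\mathrm{poly}(kd\log\Delta/(\varepsilon\eta))$ space and violates capacities by a factor $1+\eta$. We remove the violation and reduce the space to $\tilde O(kd\,\varepsilon^{-\max\{2,z\}})$ bits. From these bits one can estimate the cost of every choice of centers and capacities within $1\pm\varepsilon$. We prove a lower bound that matches up to polylogarithmic factors, even for offline data structures, in every dimension $d$ above a constant multiple of $\log(1/\varepsilon)$. In high dimension our summary is smaller than an explicitly stored optimal coreset. For ordinary $k$-median and $k$-means, our bounds also determine the space complexity to be $\tilde\Theta(kd/\varepsilon^2)$ bits.

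## 1. Introduction

Fix a real $z\ge1$ and put $\bar z=\max\{2,z\}$. A stream of insertions and deletions, fixed in advance, defines a set $P\subseteq[\Delta]^d$ whose size never exceeds $n\ge k$. Let $L=\lceil\log_2(nd\Delta/\varepsilon)\rceil$. Constants may depend on $z$, and $\tilde O$ hides factors $L^{O(1)}$. Space means all bits kept during the stream, including random seeds.

A *query* consists of centers $C=(c_1,\dots,c_k)\in(\mathbb R^d)^k$ and loads $h\in\mathbb R_{\ge0}^k$ with $\sum_jh_j=|P|$. For a finitely supported measure $\alpha$ of mass $|P|$, define
$$\operatorname{cost}(\alpha,C,h)=\min\Big\{\sum_{x,j}\pi(x,j)\|x-c_j\|^z:\ \pi\ge0,\ \sum_j\pi(x,j)=\alpha(x),\ \sum_x\pi(x,j)=h_j\Big\}.$$
Let $\mu$ be the counting measure of $P$. For $\mu$ and integer loads, an integral assignment attains the minimum. Minimizing over the permitted $h$ gives the cost under any upper or lower capacities. The constraint $h_j\le t$ gives balanced clustering, and no constraint gives ordinary clustering.

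An *$\varepsilon$-oracle* is a data structure that returns $(1\pm\varepsilon)\operatorname{cost}(\mu,C,h)$ for all queries simultaneously. An *$\varepsilon$-coreset* is a measure on $P$, of mass $|P|$, whose costs have this property.

### Previous results

**Capacities and deletions.** The best result we know of is that of Esfandiari, Mirrokni and Zhong [EMZ], which violates capacities. Its explicit bound on the number of coreset points is $k^6d(k+d^{1.5z})^5\min\{\varepsilon,\eta\}^{-4}$, up to logarithmic factors.

**Exact capacities, no deletions.** After [CL, BCJ+, HLLW], Prabhu, Schwiegelshohn, Shyam and Waingarten [PSSW] obtained coresets of size nearly linear in $k$. Prabhu, Schwiegelshohn and Shyam [PSS] then found the optimal dimension-free size, $\tilde\Theta(k\varepsilon^{-2}\min\{k^{z/2},\varepsilon^{-z}\})$ for $z\in\{1,2\}$. Merge-and-reduce turns these constructions into insertion-only algorithms.

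**Deletions, no capacities.** After [BFL+, HSYZ], Guo, Jiang, Krauthgamer, Woodruff, Xie and Zhou [GJK+] obtained space nearly linear in $kd$ for $z\in\{1,2\}$. For larger integers $z$ their bound is $\tilde O(k(d/\varepsilon)^{O(z)})$. Their algorithms also tolerate adaptive streams.

**Lower bounds in bits.** Zhu, Tian, Huang and Huang [ZTHH] proved $\Omega(kd\min\{\varepsilon^{-2},d/\log d,n/k\})$ for ordinary clustering. They asked to narrow the gap to the coreset-based upper bounds.

| Source | Deletions | Capacities | Bits |
|---|---|---|---|
| [EMZ] | yes | violated by $1+\eta$ | $\mathrm{poly}(kd\log\Delta/(\varepsilon\eta))$ |
| from [PSS], $z\in\{1,2\}$ | no | exact | $\tilde O(kd\varepsilon^{-2}\min\{k^{z/2},\varepsilon^{-z},d\})$ |
| [BFL+], $z=1$ | yes | none | $\tilde O(k\varepsilon^{-2}\,\mathrm{poly}(d))$ |
| [GJK+], $z\in\{1,2\}$ | yes | none | $\tilde O(kd\,\mathrm{poly}(1/\varepsilon))$ |
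| **Theorem 1**, all $z$ | yes | exact | $\tilde O(kd\,\varepsilon^{-\max\{2,z\}})$ |

### New results

**Theorem 1.** There is a one-pass dynamic streaming algorithm that uses $\tilde O(kd\,\varepsilon^{-\bar z})$ bits and produces an $\varepsilon$-oracle with probability at least $0.9$.

Exhaustive search with the oracle gives $(1+O(\varepsilon))$-optimal centers under any capacities, with no violation.

**Theorem 2.** Let $k\ge2$, let $\varepsilon$ be small enough, and let $d\ge A\log(1/\varepsilon)$ for a large enough constant $A$. Consider a randomized data structure that, with probability at least $1/2$, approximates the cost of all $k$-tuples of centers within $1\pm\varepsilon$.

1. For balanced clustering with a suitable fixed uniform capacity, it needs $\Omega(kd\,\varepsilon^{-z})$ bits.
2. For ordinary clustering, it needs $\Omega(kd\,\varepsilon^{-2}/\log^9(1/\varepsilon))$ bits.

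Both bounds hold with $n\le k\varepsilon^{-\bar z}$ and $\Delta=\mathrm{poly}(kd/\varepsilon)$.

An oracle answers both kinds of query. So in this range Theorem 1 is optimal up to $\mathrm{polylog}(kd/\varepsilon)$ factors.

Our oracle takes time exponential in $k$ on a general query. If polynomial time or an actual point set is wanted, we have the following.

**Theorem 3.** There is a one-pass dynamic streaming algorithm that uses $\tilde O(kd\,\varepsilon^{-z-2})$ bits and polynomial time and, with probability at least $0.9$, outputs an $\varepsilon$-coreset of $\tilde O(k\varepsilon^{-z-2})$ points.

For $z\in\{1,2\}$ and $k\ge\varepsilon^{-2}$, this is the optimal offline size from [PSS] up to $L^{O(1)}$. What is new is achieving it under deletions. As in [PSSW, PSS], and unlike in [EMZ], a coreset point's weight may be split among centers.

Both algorithms maintain linear sketches. They therefore also give protocols for $s$ machines and a coordinator with $s$ times these bit bounds, improving the distributed result of [EMZ].

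We have not optimized the logarithmic factors. Theorem 2 concerns summaries that answer all queries, not algorithms that output only one solution.

### Approach and credit

Linear programming duality writes the cost as a maximum, over prices, of a sum over points. To estimate one such sum, we store few points accurately and many points coarsely.

Suppose $z\le2$. Describing a point to precision $\beta$ takes about $\beta^{-2}$ bits. Estimating the change in the sum between precisions $2\beta$ and $\beta$ takes about $\beta^2/\varepsilon^2$ samples. Each precision level thus costs about $\varepsilon^{-2}$ bits. A median of $\tilde O(kd)$ repetitions then handles all centers and prices.

This is multilevel Monte Carlo [Hei, Gil] with sketch length as the level. Capacity violation is avoided by estimating the masses of regions separately, with an error that is small in Wasserstein distance.

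The heavy-cell partition follows [BFL+, HSYZ, EMZ]. Concentration of the dual, anchoring, and the truncation of far centers come from [PSSW]. The use of $\tilde O(kd)$ independent projections with one shared hierarchy appears in [GJK+]. Section 5 uses chaining as in [CLSS] and the nearest-point device of terminal embeddings [NN]. Section 6 uses far-apart copies as in [ZTHH], and a spectral argument in the spirit of [LWW].

## 2. Conventions

We write $\alpha(f)=\sum_x\alpha(x)f(x)$. "With high probability" (w.h.p.) means with probability $1-2^{-cL}$, for a constant $c$ as large as we wish.

If $|P|\le k$, we recover $P$ exactly with $\tilde O(kd)$ bits. Hash the points into $O(L)$ tables of $2k$ buckets, keeping the count and the sum in each bucket. W.h.p. every point is alone in some bucket.

From now on $|P|>k$. Let $\mathrm{OPT}$ be the optimal ordinary clustering cost. Two distinct grid points share a center, so every query costs at least $\mathrm{OPT}\ge2^{1-z}$.

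It suffices to achieve relative error $\varepsilon L^{O(1)}$ and then rescale $\varepsilon$. We assume that $\varepsilon=2^{-J}$ is small enough, and put $\beta_\ell=2^{-\ell}$.

Let $W$ be the $z$-Wasserstein metric. Then $\operatorname{cost}(\alpha,C,h)^{1/z}$ is the distance from $\alpha$ to the measure with mass $h_j$ at $c_j$. For $a,b\ge0$ and $0\le t=O(1)$ we have $(a+tb)^z\le a^z+O(t)(a^z+b^z)$. Hence, for any $\Lambda>0$,
$$W(\alpha,\alpha')^z=O(\varepsilon^z\Lambda)\ \Longrightarrow\ |\operatorname{cost}(\alpha',C,h)-\operatorname{cost}(\alpha,C,h)|=O(\varepsilon)\big(\operatorname{cost}(\alpha,C,h)+\Lambda\big).\tag{1}$$

For any cost matrix $\kappa$, linear programming duality says that the optimal transport cost from $\alpha$ to loads $h$ equals
$$\max_{y\in\mathbb R^k}\ h\cdot y+\alpha(f),\qquad f(x)=\min_j\big(\kappa(x,j)-y_j\big).\tag{2}$$
If $y$ and $\pi$ are optimal and $\pi(x,j)>0$, then $j$ attains the minimum defining $f(x)$.

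## 3. A partition, its masses, and samples

**Lemma 4 (partition).** With $\tilde O(d+k\varepsilon^{-z})$ bits and probability at least $0.98$, one can compute a number $\Lambda$, a set $\mathcal T$ of $\tilde O(k)$ nodes, and numbers $D_v\in[2^{-O(L)},2^{O(L)}]$ and $\hat n_v\ge0$ for $v\in\mathcal T$.

Each node implicitly defines sets $Q_v\subseteq P_v\subseteq P$, where $P_v$ is nonempty and has diameter at most $D_v$. The possibly empty *parts* $Q_v$ partition $P$. Writing $n_v=|Q_v|$, the following hold.

- (a) $1\le\Lambda\le L^{O(1)}\mathrm{OPT}$ and $\sum_vn_vD_v^z\le\Lambda$.
- (b) $\sum_v\hat n_v=|P|$ and $\sum_v|\hat n_v-n_v|D_v^z\le\varepsilon^z\Lambda$.
- (c) For each $v$, let $\alpha_v,\hat\alpha_v$ be measures on $P_v$ of masses $n_v,\hat n_v$, one of which dominates the other. Then $W(\sum_v\alpha_v,\sum_v\hat\alpha_v)^z\le\varepsilon^z\Lambda$.

*Proof.* **Cells.** Let $G$ be a random $d_0\times d$ sign matrix with $2\le d_0=O(L)$. By the Johnson–Lindenstrauss lemma [Ach], w.h.p. all $x,x'\in P$ satisfy
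$$\tfrac12\sqrt{d_0}\,\|x-x'\|\le\|G(x-x')\|\le2\sqrt{d_0}\,\|x-x'\|.$$
Let $g_0$ be the least power of two that is at least $\sqrt d\Delta$. Put $g_i=2^{-i}g_0$ and $D_i=2g_i$. Choose $H=O(L)$ so that $K=800kH$ satisfies $KD_H^z\le1$.

Draw $\sigma$ uniformly from $\{0,\dots,g_0-1\}^{d_0}$. For $1\le i\le H$, the level-$i$ cell of $x$ is $\lfloor(Gx+\sigma)/g_i\rfloor$. Level $0$ has a single cell, the root. Cells are nested and have $\tilde O(1)$-bit names. The points of $P$ in a level-$i$ cell have diameter at most $D_i$.

Let $\tau_i$ be the number of points outside the $K$ most populated level-$i$ cells. We claim that with probability at least $0.99$,
$$D_i^z\tau_i\le(8d_0^{3/2})^z\,\mathrm{OPT}\quad\text{for all }i.$$
Moving each optimal center to its nearest input point gives $Z\subseteq P$ with $|Z|\le k$ and cost at most $2^z\mathrm{OPT}$. For $a\in Z$, consider the integer points within $\ell_\infty$-distance $g_i/d_0$ of $Ga$. Independently in each coordinate, this box meets two grid intervals with probability at most $2/d_0$, and otherwise one. So it meets at most $e^2$ cells in expectation.

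By Markov's inequality, with probability $0.99$ these boxes meet at most $K$ cells in total, over all $a$ and $i$. A point outside these cells at level $i$ is at distance at least $D_i/(4d_0^{3/2})$ from $Z$. This proves the claim.

**Counts.** Put $B=\lceil2K\varepsilon^{-z}\rceil$. At each level, $\tilde O(B)$ bits give estimates $\tilde N$ of all cell counts with error at most $\tau_i/B$, only $O(B)$ of them nonzero. We recall how.

In a Count-Min row [CM] of width $8B$, with probability at least $1/2$ a given cell avoids the other cells among the top $K$ and receives extra mass at most $\tau_i/(2B)$. The minimum over $\tilde O(1)$ rows has this error for all names w.h.p. Keep such a sketch for every prefix length of the names; merging cells does not increase $\tau_i$. Descend the prefix tree, retaining the $3B$ largest estimates at each step. At most $K+2B$ prefixes of a given length have estimates above $\tau_i/B$, so every cell with count above $\tau_i/B$ survives. Set the estimates of the other cells to zero.

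Let $\tilde\tau_i$ be $|P|$ minus the sum of the $K$ largest estimates. Then $|\tilde\tau_i-\tau_i|\le\tau_i/2$. Define
$$\Lambda_0=\max\{1,\max_i2D_i^z\tilde\tau_i\},\qquad\theta_i=\frac{\Lambda_0}{KD_i^z},\qquad\Lambda=2^{z+2}H\Lambda_0.$$
Then $\Lambda\le L^{O(1)}\mathrm{OPT}$ and $\tau_i\le K\theta_i$. The count errors at level $i$ are at most $e_i:=\varepsilon^z\theta_i/2$.

**Parts.** Call a cell of level $i\ge1$ *heavy* if its estimate exceeds $2\theta_i$, and *light* otherwise. Then:

- A heavy cell has more than $\theta_i$ points, so there are at most $2K$ per level.
- A light cell has at most $3\theta_i$ points, and the light cells of level $i$ together have at most $4K\theta_i$.
- Level $H$ has no heavy cell, since $\theta_H\ge1$ and $D_H<1$.

Let $\mathcal T$ be the tree consisting of the root and the heavy cells all of whose non-root ancestors are heavy. For $v\in\mathcal T$ at level $i$, put $D_v=D_i$. Let $P_v$ be the set of points in $v$, and let $Q_v$ be those whose deepest cell in $\mathcal T$ is $v$.

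Level-$i$ parts lie in light cells of level $i+1$. Hence $\sum_vn_vD_v^z\le\sum_{i<H}4K\theta_{i+1}D_i^z=\Lambda$, which proves (a).

**Masses.** Below, $w$ ranges over the children of $v$ in $\mathcal T$. Working upward, set $\hat N_v=\max\{\tilde N_v-e_i,\sum_w\hat N_w\}$ for $v$ at level $i\ge1$, and $\hat N_{\rm root}=|P|$. By induction, the deficit $s_v=|P_v|-\hat N_v$ lies in $[0,2e_i]$. It is zero at the root. Define
$$\hat n_v=\hat N_v-\sum_w\hat N_w=n_v+\sum_ws_w-s_v.$$
These numbers are nonnegative and sum to $|P|$. Moreover,
$$\sum_v|\hat n_v-n_v|D_v^z\le2\sum_{v\ne\rm root}s_v(2D_v)^z\le2\cdot2KH\cdot2^z\varepsilon^z\Lambda_0/K=\varepsilon^z\Lambda.$$
This proves (b).

For (c), leave the common mass of $\alpha_v$ and $\hat\alpha_v$ in place, and work upward. Node $v$ receives unassigned mass $\sum_ws_w$ from its children. If $\hat n_v>n_v$, it uses some of this mass to fill $\hat\alpha_v-\alpha_v$. Otherwise it adds its surplus $\alpha_v-\hat\alpha_v$. It passes the remaining unassigned mass $s_v$ to its parent.

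Mass used at $v$ travels directly between two points of $P_v$. So the total cost is at most $\sum_v(\hat n_v-n_v)_+D_v^z\le\varepsilon^z\Lambda$. ∎

We now condition on a successful partition, and write $D(x)=D_v$ for $x\in Q_v$.

An *$m$-sample* $S$ contains each $x\in P$ independently with some probability $p_x\ge\min\{1,mD(x)^z/\Lambda\}$. Let $\mu_S$ give weight $1/p_x$ to each $x\in S$. The algorithms take $p_x$ to be the least power of two satisfying this bound, so that $\mathbb E|S|\le2m$.

**Lemma 5 (sampling).** Let $1\le m,R\le2^{O(L)}$. Let $\phi_1,\dots,\phi_R$ map points to $b$-bit strings, and suppose the algorithm can evaluate them.

With $\tilde O(d+(Rm+k)b)$ further bits, one can simulate independent $m$-samples $S_1,\dots,S_R$, up to total variation error $2^{-cL}$ for any constant $c$. For each $x\in S_r$ the algorithm obtains $r$, the node whose part contains $x$, and $\phi_r(x)$.

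*Proof.* Call the pairs $(x,r)$ *items*. A pairwise independent hash with an $\tilde O(d)$-bit seed gives them $O(L)$-bit fingerprints, distinct w.h.p. A $w$-wise independent hash of the fingerprint gives each item a uniform $O(L)$-bit rank in $[0,1)$, where $w$ is a large constant times $Rm+L$. Put $x$ in $S_r$ if the rank of $(x,r)$ is below $p_x$.

**Independence.** Let $I$ be the set of selected items. For a set $U$ of items, let $p_U$ be the product of their selection probabilities. For $|T|<w$, the Bonferroni inequalities place $\Pr[I=T]$ between the truncations of $\sum_{U\supseteq T}(-1)^{|U\setminus T|}p_U$ at $|U|\le w-1$ and at $|U|\le w$. The same holds under full independence. In both models, $\Pr[|I|\ge w]\le\sum_{|U|=w}p_U$. So the total variation distance is at most
$$2^w\sum_{|U|=w}p_U\le(4eRm/w)^w\le2^{-w}.$$

**Recovery.** For every level $i<H$, and each of the $O(L)$ possible rates $p$, keep $O(L)$ independent tables of the items with rank below $p$. An item's bucket is a pair in $[8K]\times[B']$, where $B'$ is a large constant times $Rm/K+L$. The first coordinate is a pairwise independent hash of the item's level-$(i+1)$ cell. The second is an independent such hash of its fingerprint. Each bucket stores its count and the sum of the records $(r,Gx,\phi_r(x))$. This takes $\tilde O((Rm+k)b)$ bits.

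At the end of the stream, use the rate $p$ prescribed for level-$i$ parts. It satisfies $p\theta_{i+1}\le m/K$. A sum $X$ of $w$-wise independent indicators obeys $\Pr[X\ge j]\le(e\,\mathbb EX/j)^j$ for $j\le w$. Thus w.h.p. each light level-$(i+1)$ cell has $O(Rm/K+L)$ items of rank below $p$, and all these cells together have $O(Rm+L)$.

Fix one such item and one table. The item shares its first coordinate with a heavy cell with probability at most $1/4$. It shares its bucket with another item from a light cell with probability at most $1/4$. So w.h.p. each such item is alone in some bucket.

A bucket of count one displays a genuine record. From $Gx$ we find the item's node, keep the record if that node has level $i$, and remove duplicates. ∎

**Anchors.** Every leaf $v$ of $\mathcal T$ has $Q_v=P_v$ and $n_vD_v^z\ge\Lambda_0/K$. If the root is the only node, this follows from $\Lambda_0\le3|P|D_0^z$. So an $m$-sample with $m=O(KHL)$ meets every leaf w.h.p.

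Every $P_v$ contains the points of some leaf. Lemma 5 with $\phi(x)=x$ therefore gives an explicit *anchor* $a_v\in P_v$ for every node, using $\tilde O(kd)$ bits. We condition on the anchors too. All later samples use fresh randomness.

**Lemma 6 (deviation).** Let $S$ be an $m$-sample, let $\lambda,t>0$, and let $u:P\to\mathbb R$ satisfy $\lambda|u|\le D^z$. Put $q=\lambda u^2/D^z$ and $\zeta=t\Lambda/(\lambda m)$. With probability at least $1-4e^{-t}$,
$$|\mu_S(u)-\mu(u)|\le\min\{\mu(q),\mu_S(q)\}+4\zeta,\qquad\mu_S(q)\le2\mu(q)+2\zeta.$$

*Proof.* Points with $p_x=1$ cause no error. For the others, $|u(x)|/p_x\le\zeta/t$ and $u(x)^2/p_x\le q(x)\zeta/t$. By Bernstein's inequality, with probability at least $1-2e^{-t}$,
$$|\mu_S(u)-\mu(u)|\le\sqrt{2\mu(q)\zeta}+\zeta\le\mu(q)/2+2\zeta.$$
Since $0\le q\le|u|$, the same bound holds for $|\mu_S(q)-\mu(q)|$, with the same probability. This gives the second assertion. It also gives $\mu(q)/2\le\mu_S(q)+2\zeta$, and hence the first. ∎

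## 4. The oracle: proof of Theorem 1

### 4.1 Distance sketches

**Lemma 7.** For $\varepsilon\le\beta\le1$ there is a random linear map $\Pi$ whose seed, and whose value at any $x\in[\Delta]^d$, take $\tilde O(\beta^{-2})$ bits, with the following property. Fix $x,a,c,D$ with $\|x-a\|\le D$. From $\Pi$, $\Pi x$, $a$, $c$ and $D$, one can w.h.p. estimate $\|x-c\|$ within additive error $\beta D$.

*Proof.* Put $\eta=\beta/10$. The sketch of [AMS] has this size and w.h.p. estimates the squared norm of any fixed vector within a factor $1\pm\eta$. By linearity it applies to $x$ minus any known vector. If $\|c-a\|\le2D$, apply it to $x-c$, which has norm at most $3D$.

Otherwise put $\theta=\|c-a\|/(2D)>1$ and $\bar c=a+(c-a)/\theta$. Then
$$\|x-c\|^2=\theta\|x-\bar c\|^2-(\theta-1)\|x-a\|^2+4\theta(\theta-1)D^2.$$
Estimating the two squared norms on the right gives error at most $10\eta\theta D^2$. Since $\|x-c\|\ge\theta D$, the square root of the positive part of this estimate has error at most $10\eta D$. ∎

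### 4.2 What is stored

Besides the partition and the anchors, we keep $R=O(kdL)$ independent repetitions. For each $\ell=1,\dots,J$, a repetition has:

- a map $\Pi_\ell$ from Lemma 7 with precision $\beta_\ell$;
- an $m_\ell$-sample $S_\ell$, where $m_\ell=t\beta_\ell^2\varepsilon^{-\bar z}$ and $t$ is a large constant times $L$.

For $x\in S_\ell$ we store its node and $(\Pi_1x,\dots,\Pi_\ell x)$, but not $x$ itself. Apply Lemma 5 once for each $\ell$, to all repetitions together. Including the seeds, the space is
$$\tilde O(kd+k\varepsilon^{-z}+R\varepsilon^{-2})+\sum_\ell\tilde O\big((Rm_\ell+k)\beta_\ell^{-2}\big)=\tilde O(kd\,\varepsilon^{-\bar z}).$$

### 4.3 Three reductions

**Centers.** Put $r_0=\sqrt d\Delta/\varepsilon$, so that $\|x\|\le\varepsilon r_0$ on $P$. If $\|c_j\|>r_0$, replace $c_j$ by $c'_j=r_0c_j/\|c_j\|$ and add $h_j(\|c_j\|^z-r_0^z)$ to the answer. Both $\|x-c_j\|^z$ and $\|x-c_j'\|^z+\|c_j\|^z-r_0^z$ equal $(1\pm O(\varepsilon))\|c_j\|^z$, so this causes relative error $O(\varepsilon)$.

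Next round all coordinates of the centers to multiples of $\varepsilon/(nd)$. This changes $\operatorname{cost}^{1/z}$ by at most $\varepsilon$, again a relative error $O(\varepsilon)$. Only $2^{O(kdL)}$ tuples $C$ remain, and all their point-to-center costs are at most some $M=2^{O(L)}$.

**Masses.** For the analysis, let $P^+$ be $P$ together with a separate copy of each $a_v$. That copy belongs to node $v$ and has $D=D_v$.

Define a measure $\tilde\mu$ on $P^+$ as follows. If $\hat n_v<n_v$, scale $\mu|_{Q_v}$ down to mass $\hat n_v$. Otherwise keep $\mu|_{Q_v}$ and put mass $\hat n_v-n_v$ on the copy of $a_v$. By Lemma 4,
$$|\tilde\mu-\mu|(D^z)\le\varepsilon^z\Lambda,\qquad\tilde\mu(D^z)\le2\Lambda,\qquad W(\mu,\tilde\mu)^z\le\varepsilon^z\Lambda.\tag{3}$$
By (1) and Lemma 4(a), it suffices to estimate $V=\operatorname{cost}(\tilde\mu,C,h)$ within $O(J\varepsilon)(V+\Lambda)$.

**Prices.** The dual (2) for $V$ has an optimum $y^*\in[0,M]^k$. Indeed, shift an optimum so that its largest coordinate is $M$. Then $f\le0$, so raising the negative coordinates to zero leaves $f$ unchanged and does not decrease $h\cdot y$.

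Let $Y$ be the set of vectors in $[0,M]^k$ whose coordinates are multiples of $\varepsilon/n$. Then $|Y|=2^{O(kL)}$.

### 4.4 One repetition

Fix $C$. For $x\in P^+$ belonging to node $v$, write
$$\delta(x,j)=\|x-c_j\|,\qquad\rho(x,j)=1+\|a_v-c_j\|/D_v.$$
Note that $\rho D\le\delta+2D$. Call a level $\ell\ge1$ *active* for $(x,j)$ if $\rho(x,j)\le\beta_\ell/\varepsilon$. The active levels form an initial segment.

Define distance estimates as follows.

- Set $\delta_0(x,j)=\|a_v-c_j\|+3D_v$.
- If $\ell$ is active, let $\delta_\ell(x,j)$ be the estimate of Lemma 7 from $\Pi_\ell x$ and $a_v$, plus $3\beta_\ell D_v$.
- If $\ell$ is inactive, let $\delta_\ell(x,j)=\delta_{\ell-1}(x,j)$.

W.h.p. all these uses of Lemma 7 succeed, and we condition on maps for which they do. Then $2\beta_\ell D\le\delta_\ell-\delta\le4\beta_\ell D$ whenever $\ell$ is zero or active. With $A=8z3^{z-1}$, it follows that
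$$\delta\le\delta_J\le\dots\le\delta_0\le3\rho D,\qquad\delta_{\ell-1}^z-\delta^z\le A\beta_\ell\rho^{z-1}D^z\ \text{ for active }\ell.\tag{4}$$
The last level $\ell$ that is zero or active has $\beta_\ell\le2\varepsilon\rho$. Hence $\delta_J\le\delta+8\varepsilon\rho D$, and
$$\delta_J^z\le\delta^z+O(\varepsilon)(\delta^z+D^z).\tag{5}$$

For prices $y$, define
$$f(x)=\min_j\big(\delta(x,j)^z-y_j\big),\qquad f_\ell(x)=\min_j\big(\delta_\ell(x,j)^z-y_j\big),$$
$$u_\ell=f_{\ell-1}-f_\ell\ge0,\qquad\lambda_\ell=\frac{\varepsilon^{\bar z-1}}{A\beta_\ell^2},\qquad q_\ell=\frac{\lambda_\ell u_\ell^2}{D^z}.$$
The function $f_0$ depends only on the node. The repetition's estimate is
$$F(y)=h\cdot y+\sum_v\hat n_vf_0(v)-\sum_{\ell=1}^J\mu_{S_\ell}(u_\ell+q_\ell).$$
It is computable from the stored data. The penalty $q_\ell$ prevents prices with high variance from producing an overestimate.

**Lemma 8.** For all $y$ and $x$ we have $\lambda_\ell u_\ell\le D^z$ and $0\le q_\ell\le u_\ell\le A\varepsilon^{1-z}D^z$. If $j$ attains the minimum defining $f(x)$, then also
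$$q_\ell(x)\le A\varepsilon\,\big(\rho(x,j)D(x)\big)^z.$$

*Proof.* Only active pairs change at level $\ell$. So (4) gives $u_\ell\le A\beta_\ell(\beta_\ell/\varepsilon)^{z-1}D^z$. If $\ell$ is active for the minimizing $j$, then (4) also gives $u_\ell\le f_{\ell-1}-f\le A\beta_\ell\rho(x,j)^{z-1}D^z$. In either case,
$$u_\ell\le A\beta_\ell\bar\rho^{\,z-1}D^z,\qquad\text{where }\bar\rho=\min\{\rho(x,j),\beta_\ell/\varepsilon\}\in[1,1/\varepsilon].$$
This gives the bound on $u_\ell$. It also gives
$$\lambda_\ell u_\ell/D^z\le\varepsilon^{\bar z-1}\beta_\ell^{-1}(\beta_\ell/\varepsilon)^{\bar z-1}=\beta_\ell^{\bar z-2}\le1,$$
and so $q_\ell\le u_\ell$. Finally, $q_\ell\le A\varepsilon^{\bar z-1}\bar\rho^{\,z-2}(\bar\rho D)^z$, and $\bar\rho^{\,z-2}\le\varepsilon^{2-\bar z}$. ∎

**Lemma 9.** Fix $C$ and $y\in Y$. With probability at least $0.9$ over one repetition, the following hold for all $h$.

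1. $F(y)\le V+O(J\varepsilon)(V+\Lambda)$.
2. If $\|y-y^*\|_\infty\le\varepsilon/n$ for an optimal dual solution $y^*$, then $F(y)\ge V-O(J\varepsilon)(V+\Lambda)$.

*Proof.* The samples are independent of the maps. Apply Lemma 6 to each $u_\ell$, for which $\zeta=A\varepsilon\Lambda$. W.h.p., for all $\ell$,
$$\mu(u_\ell)-O(\varepsilon\Lambda)\le\mu_{S_\ell}(u_\ell+q_\ell)\le\mu(u_\ell)+3\mu(q_\ell)+O(\varepsilon\Lambda).$$
This event does not involve $h$. By (3) and Lemma 8, replacing $\mu$ by $\tilde\mu$ in the two outer expressions changes them by $O(\varepsilon\Lambda)$. Since $\sum_v\hat n_vf_0(v)=\tilde\mu(f_0)$, summing over $\ell$ gives
$$-3\sum_\ell\tilde\mu(q_\ell)-O(J\varepsilon\Lambda)\ \le\ F(y)-\big(h\cdot y+\tilde\mu(f_J)\big)\ \le\ O(J\varepsilon\Lambda).\tag{6}$$

Let $\pi$ be an optimal plan for $V$. By (5) and (3),
$$h\cdot y+\tilde\mu(f_J)\le\sum_{x,j}\pi(x,j)\delta_J(x,j)^z\le V+O(\varepsilon)(V+\Lambda).$$
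With (6), this proves the first assertion.

For the second, $f_J\ge f$ gives $h\cdot y+\tilde\mu(f_J)\ge V-2\varepsilon$. Let $q_\ell^*$ be $q_\ell$ computed with $y^*$. Replacing $y$ by $y^*$ changes $u_\ell$ by at most $2\varepsilon/n$. Since $\lambda_\ell u_\ell\le D^z$ for both price vectors, it changes $q_\ell$ by at most $4\varepsilon/n$.

The plan $\pi$ uses only pairs that attain the minimum for $y^*$. So Lemma 8 gives
$$\tilde\mu(q_\ell)\le4\varepsilon+\tilde\mu(q_\ell^*)\le4\varepsilon+A\varepsilon\sum_{x,j}\pi(x,j)\big(\delta(x,j)+2D(x)\big)^z=O(\varepsilon)(V+\Lambda),$$
where we used $\Lambda\ge1$. Now apply (6). ∎

### 4.5 All queries

There are $2^{O(kdL)}$ pairs $(C,y)$. By a Chernoff bound and a union bound, $R=O(kdL)$ repetitions ensure w.h.p. that, for every pair, a strict majority of the repetitions satisfy Lemma 9. The median $\hat F(y)$ over the repetitions then satisfies both of its bounds.

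The oracle returns $\max_{y\in Y}\hat F(y)$. The upper bound holds for every $y\in Y$, and the lower bound holds for the rounding of $y^*$. So the answer is $V\pm O(J\varepsilon)(V+\Lambda)$ for every query, as required. ∎

## 5. The coreset: proof of Theorem 3

Use Lemma 5 to obtain one $m$-sample $S$ of full points, where $m=k\varepsilon^{-z-2}L^{O(1)}$ is large enough. Let $\sigma_v$ be the uniform distribution on $S\cap Q_v$, or the unit mass at $a_v$ if that set is empty. Output $\sum_v\hat n_v\sigma_v$. The size, space and time bounds follow from Section 3.

By Lemma 4(c) and (1), it suffices to analyze $\sum_vn_v\sigma_v$. Call $v$ *small* if $n_vD_v^z<\varepsilon^z\Lambda/|\mathcal T|$. Replace $n_v\sigma_v$ by $\mu|_{Q_v}$ for every small $v$, and call the result $\mu'$. This replacement has transport cost at most $\varepsilon^z\Lambda$, so it suffices to compare $\mu'$ with $\mu$.

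Accordingly, we regard small parts as sampled with probability one. Every other part either has rate one or has expected sample size at least $m\varepsilon^z/|\mathcal T|$, which we make a large multiple of $L\varepsilon^{-2}$. By a Chernoff bound, w.h.p.
$$\mu_S=(1\pm\varepsilon)\mu'\ \text{ pointwise},\qquad\mu'(Q_v)=n_v\ \text{ for all }v.\tag{7}$$

Let $D_{\min}$ and $D_{\max}$ be the extreme values of $D_v$.

**Lemma 10 (nets).** For $\varepsilon\le\beta\le1$ there is a family of $2^{O(L/\beta^2)}$ functions $P\to[0,\infty]$ with the following property. For every $c\in\mathbb R^d$, some member $\phi$ satisfies $\phi(x)\ge\|x-c\|$ for all $x$. If $\operatorname{dist}(c,P)\le D_{\max}/\varepsilon$, it also satisfies
$$\phi(x)\le\|x-c\|+O(\beta)\big(\|x-c\|+D_{\min}\big)\quad\text{for all }x.$$

*Proof.* For more distant $c$ take $\phi=\infty$. Otherwise let $x_0\in P$ be nearest to $c$. Move $c$ toward $x_0$ by at most $\beta D_{\min}$, to a point $c'=x_0+rw$ with $\|w\|=1$ and $r$ a multiple of $\beta D_{\min}$. The point $x_0$ is still nearest.

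For $x\ne x_0$ put $\xi_x=(x-x_0)/\|x-x_0\|$. Start with $\tilde w=0$. While some $|\langle w-\tilde w,\xi_x\rangle|$ exceeds $\beta$, add $\pm\beta\xi_x$ to $\tilde w$, with the sign of that inner product. Each step lowers $\|w-\tilde w\|^2$ by more than $\beta^2$, so there are at most $\beta^{-2}$ steps. Set
$$\phi(x)=\Big(r^2+\|x-x_0\|^2-2r\langle\tilde w,x-x_0\rangle+2\beta r\|x-x_0\|\Big)^{1/2}+\beta D_{\min}.$$
We have $r\le\|x-c'\|$ and $\|x-x_0\|\le2\|x-c'\|$. So the radicand lies between $\|x-c'\|^2$ and $(1+8\beta)\|x-c'\|^2$, which gives both bounds. There are $2^{O(L/\beta^2)}$ choices of $(x_0,r,\tilde w)$. ∎

Consider any query. Let $(\nu_1,\nu_2)$ be $(\mu,\mu')$ in either order, and put $V_i=\operatorname{cost}(\nu_i,C,h)$. We show that w.h.p., for all queries and both orders,
$$V_1\le V_2+O(J\varepsilon)(V_1+V_2+\Lambda).\tag{8}$$
This implies the theorem. We ignore empty parts.

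**Truncation.** Call $(v,j)$ *near* if $\operatorname{dist}(c_j,Q_v)\le D_v/\varepsilon$, and *far* otherwise. For $x\in Q_v$, let $\kappa(x,j)$ be $\|x-c_j\|^z$ for near pairs and $\operatorname{dist}(c_j,Q_v)^z$ for far pairs. Then $\kappa(x,j)\le\|x-c_j\|^z\le(1+\varepsilon)^z\kappa(x,j)$.

Let $y,f$ be optimal in (2) for $\nu_1$ and $\kappa$. Put $b_v=\max_{Q_v}f$ and, on $Q_v$,
$$g(x)=b_v-f(x)=\max_j\big(b_v+y_j-\kappa(x,j)\big)\ge0.$$
By the definition of $f$,
$$b_v+y_j\le\max_{x\in Q_v}\kappa(x,j).\tag{9}$$

If $g(x)=0$, set $\rho(x)=1$. Otherwise (9) shows that every $j$ attaining $f(x)$ is near. In that case set $\rho(x)=1+\|x-c_j\|/D(x)$ for the closest such center. Then $\rho\le3/\varepsilon$, and (9) gives $g\le(\rho D)^z$. An optimal plan uses only pairs attaining $f$, so
$$\nu_1\big((\rho D)^z\big)=O(V_1+\Lambda).\tag{10}$$

**Discretization.** Put $M=(2D_{\max}/\varepsilon)^z$ and $\tau=\varepsilon D_{\min}^z$. Let $B_{vj}$ be $b_v+y_j$, clipped to $[0,M]$ and rounded down to a multiple of $\tau$. For near pairs, (9) gives $B_{vj}\ge b_v+y_j-\tau$.

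The matrix $B$ is determined by the truth values of $2^{O(L)}$ linear inequalities in the $\tilde O(k)$ variables $(b,y)$. Any $N$ halfspaces in $\mathbb R^s$ produce at most $(N+1)^s$ membership patterns. So there are $2^{\tilde O(k)}$ possible matrices $B$.

For $0\le\ell\le J$, let $\phi_{j,\ell}$ be the function from Lemma 10 for $c_j$ and $\beta_\ell$. Define $g_{-1}=0$ and, on $Q_v$,
$$g_\ell(x)=\max_j\big(B_{vj}-\phi_{j,\ell}(x)^z\big)_+.$$
Then $0\le g_\ell\le g$. Evaluating at the center that defines $\rho(x)$ gives $g-g_\ell=O(2^{-\ell})(\rho D)^z$. So for some constant $A'$, the increment $u_\ell=g_\ell-g_{\ell-1}$ satisfies $|u_\ell|\le A'\beta_\ell(\rho D)^z$. It belongs to a family of $2^{\tilde O(k)\beta_\ell^{-2}}$ functions that does not depend on $S$.

**Concentration.** Put $\lambda_\ell=\varepsilon^{z+1}/(3^zA'\beta_\ell^2)$. Using $\rho\le3/\varepsilon$, we get
$$\lambda_\ell|u_\ell|\le D^z,\qquad q_\ell:=\lambda_\ell u_\ell^2/D^z\le A'\varepsilon(\rho D)^z.$$
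Apply Lemma 6, with $t=\tilde O(k)\beta_\ell^{-2}$, to every member of the family that satisfies its hypothesis. Our choice of $m$ gives $\zeta=O(\varepsilon\Lambda)$.

By (7), $\min\{\mu(q_\ell),\mu_S(q_\ell)\}\le2\nu_1(q_\ell)$. Summing over $\ell$ and using (10), w.h.p. all queries satisfy $|\mu_S(g_J)-\mu(g_J)|=O(J\varepsilon)(V_1+\Lambda)$.

Also $\nu_1(g_J)=O(V_1+\Lambda)$ by (10). Together with the previous bound and (7), this gives $\mu'(g_J)=O(V_1+\Lambda)$ in either order. Applying (7) once more,
$$|\mu'(g_J)-\mu(g_J)|=O(J\varepsilon)(V_1+\Lambda).\tag{11}$$

**Conclusion.** Let $\hat f=b_v-g_J$ on $Q_v$, so that $\hat f\ge f$. For every $x$ and $j$,
$$\hat f(x)+y_j\le\|x-c_j\|^z+O(\varepsilon)\big(\|x-c_j\|^z+D(x)^z\big).$$
For far pairs this follows from (9) and $g_J\ge0$. For near pairs it follows from $g_J\ge b_v+y_j-\tau-\phi_{j,J}^z$. Integrating against an optimal plan for $\nu_2$ gives
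$$h\cdot y+\nu_2(\hat f)\le V_2+O(\varepsilon)(V_2+\Lambda).$$
On the other hand, $h\cdot y+\nu_1(\hat f)\ge h\cdot y+\nu_1(f)\ge(1+\varepsilon)^{-z}V_1$. The two measures give equal mass to each part, so (11) bounds $|\nu_1(\hat f)-\nu_2(\hat f)|$. This proves (8). ∎

## 6. Lower bounds: proof of Theorem 2

Notation in this section is independent of Sections 3–5.

### 6.1 From two centers to $k$

In each case we build a family $\Sigma$, with $|\Sigma|\ge16$, of $s$-point subsets of the unit sphere. For any two members there will be a two-center query whose costs on them differ by at least $\gamma s$. These centers have norm at most $s$, and both costs are at most $As$ for a constant $A$.

Put $k'=\lfloor k/2\rfloor$. Greedy selection gives a code in $\Sigma^{k'}$ with at least $|\Sigma|^{k'/2}2^{-k'}$ words, any two of which differ in at least $k'/2$ positions.

Turn a word into a dataset by translating its $k'$ blocks along one axis, with spacing a large constant times $ks$. Our queries give two centers to each block. If $k$ is odd, the last center is placed far away. No optimal assignment crosses between blocks, so the costs of the blocks add.

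Take two distinct words. In at least $k'/4$ blocks, the distinguishing queries favor the same word. Use those queries there. In every other block put both centers at the block's origin, which costs $s$ for either word. The two total costs differ by at least $\gamma sk'/4$, and each is at most $Ask'$. If $\varepsilon<\gamma/(8A)$, no answer is valid for both.

Fix the random coins so that the data structure is correct on at least half the words. These words have distinct memory states. Hence the data structure needs
$$\Omega(k\log|\Sigma|)\text{ bits.}\tag{12}$$
In both constructions below, scaling and translation place the datasets in $[\Delta]^d$ with $\Delta=\mathrm{poly}(kd/\varepsilon)$.

### 6.2 Uniform capacities

Let $d'$ be the largest perfect square at most $d$. By Hoeffding's inequality and greedy selection, there are at least $e^{d'/8}$ vectors in $\{\pm1/\sqrt{d'}\}^{d'}$ with pairwise inner products at most $1/2$. Let $\Sigma$ consist of all their $s$-subsets. Every center has capacity $s-1$.

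Put $R=s^{1/z}\ge2$. For distinct $X,X'\in\Sigma$, choose $v\in X\setminus X'$ and use the centers $0$ and $Rv$. It is optimal to send exactly one point to $Rv$. So $X$ costs $s-1+(R-1)^z$, while $X'$ costs at least
$$s-1+(R^2-R+1)^{z/2}\ge s-1+(R-\tfrac12)^z.$$
The gap is at least $2^{-z}s/R$, and both costs are at most $(1+2^z)s$.

We can therefore take $s=\Theta(\varepsilon^{-z})$. The assumption on $d$ gives $\log|\Sigma|\ge s\log(e^{d'/8}/s)=\Omega(sd)$. Now (12) proves part 1.

### 6.3 No capacities

Let $q=4\ell+1$ be large and let $s=2^q$. Let $d'=\Omega(d)$ be the largest perfect square at most $d-q$. For a matrix $U\in\{\pm1/\sqrt{d'}\}^{s\times d'}$, with rows $u_b$ indexed by $b\in\{\pm1\}^q$, define
$$X_U=\big\{(b,u_b)/\sqrt{q+1}\ :\ b\in\{\pm1\}^q\big\}.$$

**A separated family.** Let $\Gamma_{ab}=\operatorname{sign}\langle a,b\rangle$ for $a,b\in\{\pm1\}^q$. The eigenvectors of $\Gamma$ are the Walsh characters, and its eigenvalues are $s$ times the Fourier coefficients of the majority function.

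By the formula for those coefficients [O'D, Theorem 5.19], every character of degree $2\ell+1$ has an eigenvalue of absolute value $2\binom{2\ell}{\ell}\ge\sqrt{s/q}$. Let $E$ be the orthogonal projection onto the span of these characters. Its rank is $r=\binom q{2\ell+1}\ge s/q$.

For fixed $U'$ and uniformly random $U$, let $Z=\|E(U-U')\|_F$. This is a convex 1-Lipschitz function of $U$, and $\mathbb EZ^2\ge r$. Talagrand's inequality [Tal] gives
$$\Pr\big[|Z-\operatorname{med}Z|\ge t\big]\le4e^{-t^2d'/16}.$$
Hence $\operatorname{med}Z\ge\sqrt r-8/\sqrt{d'}$, and $\Pr[Z\le\sqrt r/2]\le e^{-\Omega(rd')}$. Greedy selection yields $e^{\Omega(sd/q)}$ matrices with $\|E(U-U')\|_F>\sqrt r/2$ for every pair. Let $\Sigma$ be the corresponding family of sets $X_U$.

**A separating direction.** For any such pair, $\|\Gamma(U-U')\|_F^2\ge sr/(4q)$. So some row $a$ satisfies
$$\Big\|\sum_b\Gamma_{ab}(u_b-u_b')\Big\|\ge\frac{\sqrt s}{2q}.$$
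Let $v$ be the unit vector in the direction of this sum, and put $w=(a,v)/\sqrt{q+1}$. Since $q$ is odd, $|\langle a,b\rangle|\ge1\ge|\langle u_b,v\rangle|$. Therefore
$$|\langle a,b\rangle+\langle u_b,v\rangle|=|\langle a,b\rangle|+\Gamma_{ab}\langle u_b,v\rangle.$$
The same holds for $u_b'$. Summing over $b$,
$$\sum_{x\in X_U}|\langle x,w\rangle|-\sum_{x\in X_{U'}}|\langle x,w\rangle|\ge\frac{\sqrt s}{2q(q+1)}.\tag{13}$$

**A separating query.** With centers $\pm\theta w$, where $0\le\theta\le1/2$, a unit vector $x$ costs
$$\big(1+\theta^2-2\theta|\langle x,w\rangle|\big)^{z/2}=(1-\theta e^{i\varphi})^{z/2}(1-\theta e^{-i\varphi})^{z/2},\qquad\cos\varphi=|\langle x,w\rangle|.$$
The right side is analytic in $\theta$ on the open unit disk, with modulus at most $2^z$.

Let $\Phi(\theta)$ be the cost of $X_U$ minus the cost of $X_{U'}$. By Cauchy's estimate, its Taylor coefficients are at most $2^{z+1}s$ in absolute value. So its Taylor polynomial $T$ of degree $q$ approximates it within $2^{z+1}$ on $[0,1/2]$.

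By (13), $|T'(0)|=|\Phi'(0)|\ge\sqrt s/(2q(q+1))$. Markov's inequality for polynomials gives $|T'(0)|\le4q^2\max_{[0,1/2]}|T|$. Thus some $\theta\in[0,1/2]$ has $|\Phi(\theta)|=\Omega(\sqrt s/q^4)$.

Both costs are at most $2^zs$, and $\gamma=\Omega(s^{-1/2}q^{-4})$. We can therefore take $s=\Theta(\varepsilon^{-2}/\log^8(1/\varepsilon))$. Then (12) gives
$$\Omega(ksd/q)=\Omega\big(kd\,\varepsilon^{-2}/\log^9(1/\varepsilon)\big)$$
bits, which proves part 2. ∎

## References

- [Ach] D. Achlioptas. Database-friendly random projections: Johnson–Lindenstrauss with binary coins. *JCSS*, 2003.
- [AMS] N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. *JCSS*, 1999.
- [BCJ+] V. Braverman, V. Cohen-Addad, S. H.-C. Jiang, R. Krauthgamer, C. Schwiegelshohn, M. B. Toftrup, X. Wu. The power of uniform sampling for coresets. FOCS 2022.
- [BFL+] V. Braverman, G. Frahling, H. Lang, C. Sohler, L. F. Yang. Clustering high dimensional dynamic data streams. ICML 2017.
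- [CL] V. Cohen-Addad, J. Li. On the fixed-parameter tractability of capacitated clustering. ICALP 2019.
- [CLSS] V. Cohen-Addad, K. G. Larsen, D. Saulpic, C. Schwiegelshohn. Towards optimal lower bounds for k-median and k-means coresets. STOC 2022.
- [CM] G. Cormode, S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. *J. Algorithms*, 2005.
- [EMZ] H. Esfandiari, V. Mirrokni, P. Zhong. Streaming balanced clustering. arXiv:1910.00788.
- [Gil] M. B. Giles. Multilevel Monte Carlo path simulation. *Operations Research*, 2008.
- [GJK+] C. Guo, S. H.-C. Jiang, R. Krauthgamer, D. P. Woodruff, S. Xie, S. Zhou. Adversarially robust streaming algorithms for (k,z)-clustering. arXiv:2611.07678.
- [Hei] S. Heinrich. Multilevel Monte Carlo methods. *Large-Scale Scientific Computing*, 2001.
- [HLLW] L. Huang, J. Li, P. Lu, X. Wu. Coresets for constrained clustering: general assignment constraints and improved size bounds. arXiv:2301.08460.
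- [HSYZ] W. Hu, Z. Song, L. F. Yang, P. Zhong. Nearly optimal dynamic k-means clustering for high-dimensional data. arXiv:1802.00459.
- [LWW] Y. Li, R. Wang, D. P. Woodruff. Tight bounds for the subspace sketch problem with applications. SODA 2020.
- [NN] S. Narayanan, J. Nelson. Optimal terminal dimensionality reduction in Euclidean space. STOC 2019.
- [O'D] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- [PSS] M. Prabhu, C. Schwiegelshohn, S. Shyam. The price of capacities for clustering coresets. arXiv:2612.07399.
- [PSSW] M. Prabhu, C. Schwiegelshohn, S. Shyam, E. Waingarten. Coresets for capacitated clustering via dual concentration. arXiv:2611.09600.
- [Tal] M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS*, 1995.
- [ZTHH] X. Zhu, Y. Tian, L. Huang, Z. Huang. Space complexity of Euclidean clustering. arXiv:2403.02971.
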